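\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}
\newcommand{\br}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathsf m}
\newcommand{\uu}{\mathsf u}
\newcommand{\NN}{\mathsf N}
\newcommand{\io}{\mathrm{i}}
\newcommand{\pc}{P^\circ}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[A short proof of the higher rank dichotomy]
{A short proof of the Hopf-Tsuji-Sullivan dichotomy in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

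\begin{abstract}
We give a short proof of the Hopf-Tsuji-Sullivan dichotomy of Burger,
Landesberg, Lee and Oh for Zariski dense discrete subgroups of semisimple real
algebraic groups. The argument also removes the two additional hypotheses in
their theorem: neither the balancedness of the Bowen-Margulis-Sullivan measure
nor the positivity of the linear form in the direction of the flow is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The dichotomy in rank one}
Consider a non-elementary discrete group of isometries of a rank one symmetric
space, together with a conformal measure of dimension $\delta$ on the boundary.
If the Poincar\'e series diverges at $\delta$, then almost every boundary point
is conical, and the geodesic flow is conservative and ergodic for the
associated invariant measure. If it converges, then almost no point is conical,
and the flow is dissipative and non-ergodic. This is the Hopf-Tsuji-Sullivan
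dichotomy; see \cite{Su}, \cite{AS} and \cite[Thm.~1.7]{Ro}.

\subsection*{The dichotomy in higher rank}
Burger, Landesberg, Lee and Oh \cite{BLLO} found a version of this statement
for one-parameter diagonal flows in any rank. To state it, let $G$ be a
non-compact connected semisimple real algebraic group, $P=MAN$ a minimal
parabolic subgroup with identity component $\pc$, and $\F=G/P$. Let
$\fa^+\subset\fa=\operatorname{Lie}A$ be the positive Weyl chamber,
$\mu:G\to\fa^+$ the Cartan projection and $\io$ the opposition involution.
Let $\Ga<G$ be a Zariski dense discrete subgroup, with growth indicator
$\psi_\Ga$. For $\uu\in\inte\fa^+$ and $R>0$, put $a_t=\exp(t\uu)$ and
\begin{align*}
\La_\uu&=\{gP\in\F:\ \Ga ga_t\text{ has an accumulation point in $\Ga\ba G$
as }t\to+\infty\},\\
\Ga_{\uu,R}&=\{\ga\in\Ga:\ \|\mu(\ga)-t\uu\|<R\text{ for some }t\ge0\}.
\end{align*}
The remaining terms are recalled in section \ref{sec.pre}.

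\begin{theorem}\label{main}
Let $\psi\in\fa^*$, let $\nu$ and $\nu_\io$ be $(\Ga,\psi)$- and
$(\Ga,\psi\circ\io)$-conformal measures on $\F$, and let $\m$ be their
Bowen-Margulis-Sullivan measure. For every $\uu\in\inte\fa^+$, the following
are equivalent:
\begin{enumerate}
\item $\max(\nu(\La_\uu),\nu_\io(\La_{\io(\uu)}))>0$ (resp.\ $=0$);
\item $\max(\nu(\La_\uu),\nu_\io(\La_{\io(\uu)}))=1$ (resp.\ $=0$);
\item $(\Ga\ba G/M,\{a_t\},\m)$ is conservative (resp.\ totally dissipative);
\item $(\Ga\ba G/M,\{a_t\},\m)$ is ergodic (resp.\ non-ergodic);
\item for some, equivalently every, $\pc$-minimal set $Y\subset\Ga\ba G$, we
have $\m(Y)>0$ and $(Y,\{a_t\},\m|_Y)$ is ergodic and conservative (resp.\
either $\m(Y)=0$, or this system is non-ergodic and totally dissipative);
\item $\sum_{\ga\in\Ga_{\uu,R}}e^{-\psi(\mu(\ga))}$ diverges for some $R>0$
(resp.\ converges for all $R>0$);
\item $\nu(\La_\uu)=\nu_\io(\La_{\io(\uu)})=1$ (resp.\ both are $0$).
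\end{enumerate}
If the first cases hold, then $\psi(\uu)=\psi_\Ga(\uu)$.
\end{theorem}

This contains \cite[Thm.~1.4]{BLLO}, where the implication
$(6)\Rightarrow(7)$ is obtained only when $\psi(\uu)>0$ and $\m$ is
\emph{$\uu$-balanced}. The latter means that the integrals
$\int_0^T\m(\mathcal O\cap\mathcal Oa_t)\,dt$, for different bounded sets
$\mathcal O$ whose interiors meet the set of frames with both endpoints in the
limit set, are comparable as $T\to\infty$. The balanced hypothesis is also made
in the extension to transverse groups by Kim, Oh and Wang
\cite[Thm.~1.1]{KOW}. We do not know of an earlier proof that avoids it.

\subsection*{On the proof and earlier work}
In \cite{BLLO}, the zero-one law for $\La_\uu$ comes from a covering lemma, a
maximal inequality and a differentiation theorem. The implication
$(6)\Rightarrow(7)$ comes from upper and lower bounds for correlations of $\m$
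and a second moment Borel-Cantelli lemma. We replace all of this by one count.
If almost every ray passes near only finitely many orbit points, then a fixed
proportion of each shadow consists of rays having at most $L$ such passages
left. These parts of the shadows overlap at most $L$ times, so their measures
are summable. A second moment estimate has to compare the series over tubes of
two different widths, which is where balancedness was used. In our count the
wider tube enters only through the almost sure finiteness of a function.

The count is modeled on the last exit decomposition for transient Markov
chains. Its closest geometric precedent known to us is Tukia's elementary proof
\cite{Tu}, for Kleinian groups, that a null conical set forces convergence of
the Poincar\'e series; see \cite[Sec.~3]{MYJ} for Gromov hyperbolic spaces.
Recent treatments of the full, non-directional, series in higher rank use the
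Kochen-Stone lemma instead (\cite{CZZ}, \cite{BCZZ}). Passing from positive to
full measure by restricting to an invariant set is a known device, used for
instance in \cite{BCZZ}. Our Lemma \ref{shadow} is a directional form of the
shadow lemma (\cite{Su}, \cite{Al}, \cite{Qu}).

For ergodicity we use Hopf's argument with a Lipschitz weight, as in
\cite{BLLO}. Its second half is a shortened form of an argument of Lee and Oh
\cite[Sec.~4]{LO}. By working at a single generic frame, we need no smoothing,
no chains of stable and unstable leaves, and no description of the ergodic
components of the $A$-action.

Apart from the basic structure theory of $G$ and of the limit set, three
results are quoted: Hopf's ratio ergodic theorem, an algebraic theorem of
Guivarc'h and Raugi (Theorem \ref{GR}), and, for the last sentence of Theorem
\ref{main} only, Quint's inequality $\psi\ge\psi_\Ga$. The proof in \cite{BLLO}
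relies on all three as well.

\subsection*{The case of Anosov subgroups}
Combined with the local mixing theorem of Chow and Sarkar \cite{CS}, Theorem
\ref{main} gives back the rank dichotomy \cite[Thm.~1.6]{BLLO} in a few lines
(Corollary \ref{anosov}). For a different approach to Anosov subgroups when
$\rank G\ne3$, see \cite{Sa}.

\subsection*{Organization}
Section \ref{sec.pre} fixes notation. Section \ref{sec.series} shows that the
series determines $\nu(\La_\uu)$. Section \ref{sec.hopf} deduces the dynamical
statements and completes the proof of Theorem \ref{main}. Section
\ref{sec.anosov} treats Anosov subgroups.

\section{Preliminaries}\label{sec.pre}

Let $K$ be a maximal compact subgroup with $G=K(\exp\fa^+)K=KAN$ and $M=K\cap
P$. Let $o=[K]$ be the base point of the symmetric space $(G/K,d)$, and let
$\|\cdot\|$ be the norm on $\fa$ for which $d(o,go)=\|\mu(g)\|$. We may assume
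$\|\uu\|=1$. We use the standard relations
\begin{equation}\label{cartan}
\|\mu(g)-\mu(h)\|\le d(go,ho),\qquad \mu(g^{-1})=\io(\mu(g)).
\end{equation}

Let $N^+$ be the horospherical subgroup opposite to $N$. For $n\in N$ and $h\in
N^+$, the elements $a_{-t}na_t$ and $a_tha_{-t}$ tend to $e$ exponentially fast
as $t\to+\infty$, uniformly on compact sets. Write $g^+=gP$ and $g^-=gw_0P$,
where $w_0$ represents the longest Weyl element; then
$\io=-\operatorname{Ad}_{w_0}$. The map $g\mapsto(g^+,g^-)$ is a principal
$AM$-bundle over the open $G$-orbit $\F^{(2)}\subset\F\times\F$. The product
map $N^+\times AM\times N\to G$ is a diffeomorphism onto an open set, and
$N^+e^+=\{\xi:(\xi,e^-)\in\F^{(2)}\}$ is Zariski open in $\F$.

If $g^+=h^+$, then $a_{-t}g^{-1}ha_t$ is bounded for $t\ge0$. The distance
between the geodesics $ga_to$ and $ha_to$ is convex in $t$ and bounded on
$[0,\infty)$, hence non-increasing. Thus
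\begin{equation}\label{asym}
d(ga_to,ha_to)\le d(go,ho)\qquad\text{if $g^+=h^+$ and $t\ge0$.}
\end{equation}

\subsection*{The limit set}
By Benoist \cite{Be}, there is a unique $\Ga$-minimal set $\La\subset\F$, and
it is Zariski dense. It lies in every non-empty closed $\Ga$-invariant subset
of $\F$. Being infinite and minimal, it has no isolated points, so
$(\La\times\La)\cap\F^{(2)}$ is uncountable.

We have $\La_\uu\subset\La$. Indeed, for $g^+\in\La_\uu$ there are
$\ga_j=ga_{t_j}q_j\in\Ga$ with $t_j\to+\infty$ and $q_j\to q$ in $G$. Taking
$\zeta\in\La$ with $q\zeta\in N^+e^+$, we get $\ga_j\zeta\to g^+$.

Put $\E=\{\Ga g:g^+\in\La\}$. Since $G/\pc$ is compact, $\Ga\ba G$ has
$\pc$-minimal subsets; let $Y$ be one. It has finitely many translates $Ys$,
$s\in M$. Their union is closed and $P$-invariant, so it contains $\E$. Hence
$Y$ meets $\E$, and $Y\subset\E$ by minimality. Therefore
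\begin{equation}\label{EY}
\E=\textstyle\bigcup_{s\in M}Ys,\qquad\text{a finite union.}
\end{equation}

The following form of non-arithmeticity is due to Guivarc'h and Raugi
\cite[Thm.~1.9]{GR}; for this formulation see \cite[Prop.~3.6]{LO}.

\begin{theorem}\label{GR}
Let $g\in G$ satisfy $g^\pm\in\La$. The closed subgroup of $AM$ generated by
$\{\ell\in AM:\Ga g\cap gN^+\ell N\ne\emptyset\}$ contains the identity
component $AM^\circ$.
\end{theorem}

\subsection*{Conformal measures}
Define the Iwasawa cocycle by $gk\in K\exp(\sigma(g,k^+))N$ for $g\in G$ and
$k\in K$. A Borel probability measure $\nu$ on $\F$ is
\emph{$(\Ga,\psi)$-conformal} if for all $\ga\in\Ga$ and all Borel sets $E$,
\begin{equation}\label{conf}
\nu(\ga^{-1}E)=\int_Ee^{-\psi(\sigma(\ga^{-1},\xi))}\,d\nu(\xi).
\end{equation}
The support of $\nu$ is $\Ga$-invariant, so it contains $\La$. The normalized
restriction of $\nu$ to a $\Ga$-invariant Borel set of positive measure is
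again $(\Ga,\psi)$-conformal.

The value $\psi_\Ga(\uu)$ is the infimum, over open cones $\mathcal C\ni\uu$,
of the abscissa of convergence $\tau_{\mathcal C}$ of
$\sum_{\ga\in\Ga,\,\mu(\ga)\in\mathcal C}e^{-s\|\mu(\ga)\|}$. By Quint
\cite[Thm.~8.1]{Qu}, the existence of a $(\Ga,\psi)$-conformal measure implies
$\psi\ge\psi_\Ga$.

\subsection*{Bowen-Margulis-Sullivan measures}
Put $\beta^\pm(g)=-\sigma(g^{-1},g^\pm)$. In the coordinates
$(g^+,g^-,b=\beta^+(g))\in\F^{(2)}\times\fa$ on $G/M$, the formula
$$d\tilde\m=e^{\psi(\beta^+(g)+\io(\beta^-(g)))}\,d\nu(g^+)\,d\nu_\io(g^-)\,db$$
defines a left $\Ga$-invariant and right $A$-invariant Radon measure. We also
write $\tilde\m$ for its $M$-invariant lift to $G$, and $\m$ for the induced
measures on $\Ga\ba G$ and $\Ga\ba G/M$. Besides invariance, we use only that
$\tilde\m$ has a positive continuous density with respect to $\nu\otimes\nu_\io$
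on $\F^{(2)}$ times Haar measure on the fibers $gAM$. In particular,
$\supp\tilde\m$ contains every $g$ with $g^\pm\in\La$.

A Borel set $W$ is \emph{wandering} if $\int_\br\mathbf 1_W(xa_t)\,dt<\infty$
for $\m$-a.e.\ $x\in W$. The flow is \emph{conservative} if all wandering sets
are null, and \emph{totally dissipative} if countably many of them cover a
conull set.

\section{Directional Poincar\'e series and the zero-one law}\label{sec.series}

This section is devoted to the following statement.

\begin{prop}\label{series}
Let $\nu$ be a $(\Ga,\psi)$-conformal measure. If
$\sum_{\ga\in\Ga_{\uu,R}}e^{-\psi(\mu(\ga))}=\infty$ for some $R>0$, then
$\nu(\La_\uu)=1$. Otherwise $\nu(\La_\uu)=0$.
\end{prop}

\subsection*{Shadows}
For $r>0$, $\ga\in\Ga$ and $\xi\in\F$, set
\begin{align*}
O_r(\ga)&=\{k^+:\ k\in K,\ d(ka_to,\ga o)\le r\text{ for some }t\ge0\},\\
\NN_r(\xi)&=\#\{\ga\in\Ga:\ \xi\in O_r(\ga)\}.
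\end{align*}
The ray $\{ka_to:t\ge0\}$ depends only on $k^+$, and $\NN_r(k^+)$ counts the
orbit points within distance $r$ of it. Each $O_r(\ga)$ is closed, so $\NN_r$
is Borel. By \eqref{asym} and the discreteness of $\Ga$,
\begin{equation}\label{count}
\La_\uu=\{\xi\in\F:\ \NN_r(\xi)=\infty\text{ for some }r\in\mathbb N\}.
\end{equation}

\begin{lemma}\label{shadow}
\begin{enumerate}
\item Let $r>0$. If $O_r(\ga)\ne\emptyset$, then $\ga\in\Ga_{\uu,r+1}$. There
is $C\ge1$ such that for all $\ga\in\Ga$ and all Borel sets
$E\subset O_r(\ga)$,
$$C^{-1}\nu(E)\le e^{-\psi(\mu(\ga))}\,\nu(\ga^{-1}E)\le C\nu(E).$$
\item For each $R>0$ there are $r,c>0$ such that $\nu(\ga^{-1}O_r(\ga))\ge c$
for all $\ga\in\Ga_{\uu,R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $d(ka_to,\ga o)\le r$. Then $\|\mu(\ga)-t\uu\|\le r$ by
\eqref{cartan}. Also $x=\ga^{-1}ka_t$ lies in a compact set depending only on
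$r$, and $\ga^{-1}k=xa_{-t}$ gives $\sigma(\ga^{-1},k^+)=\sigma(x,e^+)-t\uu$.
So $\sigma(\ga^{-1},\cdot)+\mu(\ga)$ is bounded on $O_r(\ga)$, uniformly in
$\ga$. Now apply \eqref{conf}.

(2) Exhaust $N^+$ by increasing, relatively compact open sets $V_j$. The sets
$\{q\in G:\nu(q^{-1}V_je^+)>1/j\}$ are increasing, and open by Fatou's lemma.
They cover $G$, because the Zariski open set $q^{-1}N^+e^+$ meets
$\La\subset\supp\nu$. By compactness, we obtain $V=V_j$ and $c=1/j$ with
$$\nu(q^{-1}Ve^+)\ge c\qquad\text{whenever } d(o,qo)\le R.$$
Let $D=\sup\{d(o,a_tha_{-t}o):h\in V,\ t\ge0\}<\infty$.

By the Cartan decomposition, $\ga\in\Ga_{\uu,R}$ can be written as
$\ga=ka_tq$ with $k\in K$, $t\ge0$ and $d(o,qo)\le R$. For $h\in V$, the
element $g=ka_tha_{-t}$ satisfies
$$g^+=\ga q^{-1}h^+,\qquad d(o,go)\le D,\qquad
d(ga_to,\ga o)=d(ho,qo)\le D+R.$$
By \eqref{asym}, $g^+\in O_r(\ga)$ for $r=R+2D$. Hence
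$\ga^{-1}O_r(\ga)\supset q^{-1}Ve^+$.
\end{proof}

\subsection*{Proof of Proposition \ref{series}}
If the series converges for all $R$, then Lemma \ref{shadow}(1) gives, for
every $r$,
\begin{equation}\label{easy}
\int\NN_r\,d\nu=\sum_{\ga\in\Ga}\nu(O_r(\ga))
\le C\sum_{\ga\in\Ga_{\uu,r+1}}e^{-\psi(\mu(\ga))}<\infty.
\end{equation}
So $\nu(\La_\uu)=0$ by \eqref{count}.

It remains to show that if $\nu(\La_\uu)<1$, then the series converges for
every $R$. The set $\La_\uu$ is $\Ga$-invariant and the series does not involve
$\nu$. Replacing $\nu$ by its normalized restriction to $\F-\La_\uu$, we may
thus assume $\nu(\La_\uu)=0$.

Fix $R$, take $r,c$ from Lemma \ref{shadow}(2), and take $C$ from Lemma
\ref{shadow}(1) for this $r$. Since $\NN_{2r}$ is finite almost everywhere,
there is an integer $L$ with $\nu\{\NN_{2r}>L\}\le c/2$. For
$\ga\in\Ga_{\uu,R}$, put
$$E_\ga=\{\xi\in O_r(\ga):\ \NN_{2r}(\ga^{-1}\xi)\le L\}.$$
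Then $\ga^{-1}E_\ga=\ga^{-1}O_r(\ga)\cap\{\NN_{2r}\le L\}$ has measure at least
$c/2$, so
\begin{equation}\label{big}
e^{-\psi(\mu(\ga))}\le (2C/c)\,\nu(E_\ga).
\end{equation}

We claim that no point belongs to more than $L$ of the sets $E_\ga$. Let
$\xi=k^+$ lie in $E_{\ga_1},\dots,E_{\ga_p}$, with the $\ga_j$ distinct. Choose
$t_j\ge0$ with $d(ka_{t_j}o,\ga_jo)\le r$, numbered so that $t_1$ is the
smallest. The element $g=\ga_1^{-1}ka_{t_1}$ satisfies $g^+=\ga_1^{-1}\xi$ and
$$d(o,go)\le r,\qquad d(ga_{t_j-t_1}o,\ga_1^{-1}\ga_jo)\le r
\quad(1\le j\le p).$$
By \eqref{asym}, $\ga_1^{-1}\xi\in O_{2r}(\ga_1^{-1}\ga_j)$ for every $j$.
Hence $p\le\NN_{2r}(\ga_1^{-1}\xi)\le L$, as claimed.

It follows that $\sum_\ga\nu(E_\ga)\le L$, and \eqref{big} gives
$\sum_{\ga\in\Ga_{\uu,R}}e^{-\psi(\mu(\ga))}\le2CL/c$. \qed

\section{Hopf's argument}\label{sec.hopf}

Since $a_{-t}w_0=w_0\exp(t\,\io(\uu))$, the orbit $\Ga ga_t$ accumulates as
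$t\to-\infty$ exactly when $g^-\in\La_{\io(\uu)}$. We will also use the
following remark, for a $\pc$-minimal set $Y$ with $\m(Y)>0$:
\begin{equation}\label{down}
\text{if $\m|_Y$ is ergodic, then $\m|_\E$ is ergodic on $\Ga\ba G/M$.}
\end{equation}
Indeed, a set invariant under $M$ and $\{a_t\}$ is then either null in all the
translates $Ys$ or conull in all of them, and \eqref{EY} applies.

\subsection*{The dissipative case}

\begin{prop}\label{diss}
If $\nu(\La_\uu)=\nu_\io(\La_{\io(\uu)})=0$, then the flow is totally
dissipative and non-ergodic, both on $\Ga\ba G/M$ and on every $\pc$-minimal
set $Y$ with $\m(Y)>0$.
\end{prop}

\begin{proof}
For almost every $x$, the map $t\mapsto xa_t$ is proper. So all compact sets
are wandering, and almost every orbit is closed. If $\m$ were ergodic on
$\Ga\ba G/M$, almost every orbit would also be dense in $\supp\m$, and
$\supp\m$ would be a single orbit. The image of $\supp\tilde\m$ in $\F^{(2)}$
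would then be countable, whereas it contains $(\La\times\La)\cap\F^{(2)}$.

If $\m(Y)>0$, then $\nu(\La)>0$, and we can apply this to the pair
$(\nu|_\La/\nu(\La),\nu_\io)$. Thus $\m|_\E$ is non-ergodic on $\Ga\ba G/M$,
and $\m|_Y$ is non-ergodic by \eqref{down}.
\end{proof}

\subsection*{The conservative case}
We first study functions which are invariant under both horospherical
subgroups, up to null sets.

\begin{lemma}\label{rigid}
Assume $\nu(\La)=\nu_\io(\La)=1$. Let $F,F':G\to\br$ be bounded, Borel and left
$\Ga$-invariant. Suppose that $F$ is right $N$-invariant, $F'$ is right
$N^+$-invariant, and $F=F'$ $\tilde\m$-a.e. Then $F$ is $\tilde\m$-a.e.\
constant on the preimage $\tilde Y\subset G$ of any $\pc$-minimal set $Y$.
\end{lemma}

\begin{proof}
Call $(\xi,\eta)\in\F\times\F$ \emph{good} if it is not in $\F^{(2)}$, or if
$F=F'$ Haar-a.e.\ on the fiber above it. Almost every pair is good for
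$\nu\otimes\nu_\io$. The group $\Ga$ is countable and preserves the class of
$\nu$, and $\F^{(2)}$ has positive measure. So Fubini's theorem provides
$g\in G$ with $g^\pm\in\La$ such that $(\xi,g^-)$ is good for $\nu$-a.e.\
$\xi$, and also for every $\xi\in\Ga g^+$.

Define $\varphi(\ell)=F'(g\ell)$ for $\ell\in AM$, and recall that $AM$
normalizes $N$ and $N^+$. If $h\in N^+$ and $((gh)^+,g^-)$ is good, then for
every $n\in N$,
\begin{equation}\label{phi}
F(ghn\ell)=F(gh\ell)=F'(gh\ell)=\varphi(\ell)\qquad\text{for a.e. }\ell\in AM.
\end{equation}
Suppose that $\ga g=gh\ell_0n$, where $\ga\in\Ga$, $h\in N^+$, $\ell_0\in AM$
and $n\in N$. As $(gh)^+=\ga g^+$, we may use \eqref{phi} for $h$ as well as
for $e$. For almost every $\ell$, this gives
$$\varphi(\ell)=F(g\ell)=F(\ga g\ell)=F(gh\ell_0\ell)=\varphi(\ell_0\ell).$$
The left translations fixing $\varphi$ in $L^1_{\mathrm{loc}}(AM)$ form a
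closed subgroup, which therefore contains $AM^\circ$ by Theorem \ref{GR}. So
$\varphi$ is a.e.\ constant on each connected component of $AM$.

By \eqref{EY}, $gs\in\tilde Y$ for some $s\in M$. Let $c$ be the value of
$\varphi$ on $sAM^\circ$. The set
$$U=gN^+s\pc=\{ghn\ell:\ h\in N^+,\ n\in N,\ \ell\in sAM^\circ\}$$
is open and right $\pc$-invariant, and it contains $gs$. By \eqref{phi} and the
choice of $g$, we have $F=c$ $\tilde\m$-a.e.\ on $U$, hence on $\Ga U$.
Finally, $\tilde Y\subset\Ga U$ by the minimality of $Y$.
\end{proof}

\begin{prop}\label{cons}
If $\nu(\La_\uu)=\nu_\io(\La_{\io(\uu)})=1$, then every $\pc$-minimal set $Y$
has positive measure, and the flow is conservative and ergodic, both on $Y$ and
on $\Ga\ba G/M$.
\end{prop}

\begin{proof}
Both $\nu$ and $\nu_\io$ are carried by $\La$. So $\m$ is carried by $\E$, and
$\m(Y)>0$ by \eqref{EY}. Give $\Ga\ba G$ the metric induced by a left invariant
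Riemannian metric on $G$. Fix a positive Lipschitz function $\rho\in L^1(\m)$
on $\Ga\ba G$, for instance a sum of bump functions with rapidly decreasing
coefficients. Almost every orbit accumulates in both time directions, so
\begin{equation}\label{div}
\int_0^\infty\rho(xa_t)\,dt=\int_0^\infty\rho(xa_{-t})\,dt=\infty
\qquad\text{for $\m$-a.e. }x.
\end{equation}
Let $W\subset\Ga\ba G$ be wandering, and let
$W_j=\{x\in W:\int_\br\mathbf 1_W(xa_t)\,dt\le j\}$. Each orbit spends time at
most $j$ in $W_j$, so the invariance of $\m$ gives
$$\int_{W_j}\int_\br\rho(xa_t)\,dt\,d\m(x)
=\int\rho(x)\int_\br\mathbf 1_{W_j}(xa_{-t})\,dt\,d\m(x)\le j\,\m(\rho).$$
By \eqref{div}, every $W_j$ is null, and so is $W$. Thus the flow is
conservative on $\Ga\ba G$, hence on $Y$ and on $\Ga\ba G/M$.

For $f\in L^1(\m)$, let $\Pi f$ be the conditional expectation of $f/\rho$ on
the $\sigma$-algebra of $\{a_t\}$-invariant sets, with respect to the finite
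measure $\rho\,d\m$. Hopf's ratio ergodic theorem for conservative flows
(\cite{Ho}; see also \cite{Kr}) states that, for either sign,
$$\lim_{T\to\infty}
\frac{\int_0^Tf(xa_{\pm t})\,dt}{\int_0^T\rho(xa_{\pm t})\,dt}=\Pi f(x)
\qquad\text{for $\m$-a.e. }x.$$
Let $f$ be Lipschitz with compact support. Define $f_\pm(x)$ to be the upper
limit of this ratio if the denominator tends to infinity, and $0$ otherwise.
These are Borel functions bounded by $\sup|f/\rho|$, and $f_+=f_-=\Pi f$ a.e.

For $n\in N$, the distance from $xna_t$ to $xa_t$ decays exponentially as
$t\to+\infty$. Replacing $x$ by $xn$ therefore changes the numerator and the
denominator defining $f_+$ by amounts bounded in $T$. Hence $f_+$ is
$N$-invariant. In the same way, $f_-$ is $N^+$-invariant. By Lemma \ref{rigid},
$\Pi f$ is a.e.\ constant on $Y$.

Since $\Pi:L^1(\m)\to L^1(\rho\,d\m)$ is continuous, this conclusion extends by
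density to all $f\in L^1(\m)$. For an invariant Borel set $B$, we have
$\Pi(\rho\mathbf 1_B)=\mathbf 1_B$, so $B$ is null or conull in $Y$. Thus
$\m|_Y$ is ergodic, and so is $\m=\m|_\E$ on $\Ga\ba G/M$ by \eqref{down}.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By \eqref{cartan}, inversion maps $\Ga_{\uu,R}$ onto $\Ga_{\io(\uu),R}$, and
the series for $(\psi,\uu)$ equals the series for $(\psi\circ\io,\io(\uu))$.
Applying Proposition \ref{series} to $\nu$ and to $\nu_\io$, we see that each
case of (6) implies the corresponding case of (7), and hence of (1) and (2). By
Propositions \ref{diss} and \ref{cons}, it also implies the corresponding case
of (3), (4) and (5), for every $Y$. One of the two cases of (6) always holds,
and in each item the two cases exclude each other. So (1)--(7) are equivalent.

For the last assertion, recall that $\psi\ge\psi_\Ga$, and suppose that
$\psi(\uu)>\psi_\Ga(\uu)$. Choose an open cone $\mathcal C\ni\uu$ and a number
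$s$ with $\tau_{\mathcal C}<s<\psi(\uu)$. For each $R$, all but finitely many
$\ga\in\Ga_{\uu,R}$ satisfy $\mu(\ga)\in\mathcal C$ and
$\psi(\mu(\ga))\ge s\|\mu(\ga)\|$. So the series in (6) converges. \qed

\section{Application to Anosov subgroups}\label{sec.anosov}

Assume now that $\Ga$ is also Anosov with respect to $P$, and let
$\mathcal L_\Ga$ be its limit cone. Let $\psi\ge\psi_\Ga$ be a linear form
which agrees with $\psi_\Ga$ at some point of $\inte\fa^+$, and let
$\nu,\nu_\io$ be the $(\Ga,\psi)$- and $(\Ga,\psi\circ\io)$-conformal measures
supported on $\La$. We use the same two outside results as
\cite[Sec.~6]{BLLO}. First, if $\uu\in\inte\fa^+$ and
$\psi(\uu)=\psi_\Ga(\uu)$, then $\uu\in\inte\mathcal L_\Ga$
\cite[Prop.~4.11]{PS}. Second, for such $\uu$, Chow and Sarkar \cite{CS} proved
that there is $\kappa>0$ such that for all $f\in C_c(\Ga\ba G/M)$,
\begin{equation}\label{mix}
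\lim_{t\to+\infty}t^{(\rank G-1)/2}\int f(x)f(xa_t)\,d\m(x)=\kappa\,\m(f)^2.
\end{equation}

\begin{cor}\label{anosov}
For $\uu\in\inte\fa^+$, the first cases of Theorem \ref{main} hold if and only
if $\rank G\le3$ and $\psi(\uu)=\psi_\Ga(\uu)$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, we may assume $\psi(\uu)=\psi_\Ga(\uu)$. Take $f\ge0$ in
$C_c(\Ga\ba G/M)$ with $\m(f)>0$, and put
$$I=\int_0^\infty\!\!\int f(x)f(xa_t)\,d\m(x)\,dt
=\frac12\int_\br\int f(x)f(xa_t)\,d\m(x)\,dt.$$
By \eqref{mix}, $I=\infty$ exactly when $\rank G\le3$. If $I<\infty$, then the
sets $\{f>\varepsilon\}$, $\varepsilon>0$, are wandering, so the second cases
hold.

Conversely, assume the second cases. Choose $D$ so that the image of
$Q=\{g\in G:d(o,go)\le D\}$ contains $\supp f$. If $t\ge0$ and
$g\in Q\cap\ga Qa_{-t}$, then $g^+\in O_{2D}(\ga)$ by \eqref{asym}, and
$|t-d(o,\ga o)|\le2D$. Moreover $\tilde\m\{g\in Q:g^+\in E\}\le C'\nu(E)$ for
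all Borel sets $E$, with $C'$ depending only on $Q$. Hence, by \eqref{easy},
\begin{align*}
I&\le\|f\|_\infty^2\sum_{\ga\in\Ga}\int_0^\infty
\tilde\m(Q\cap\ga Qa_{-t})\,dt\\
&\le4DC'\|f\|_\infty^2\sum_{\ga\in\Ga}\nu(O_{2D}(\ga))<\infty.\qedhere
\end{align*}
\end{proof}

\end{document}
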